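# Directional scaling and singularities: the optimal multifractal formalism for anisotropic textures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which families of directional structure function exponents a uniformly Hölder function of $d$ variables can have. We then find the best bound that these exponents impose on the dimensions of its singular sets. The bound is a maximum of singular value dimensions and need not be a Legendre transform. Apart from one degenerate case, it is the exact spectrum of singularities of a generic function with the prescribed exponents, in the sense of both Baire category and prevalence. Equality holds simultaneously for all anisotropies and orientations. This solves the anisotropic Frisch–Parisi problem for moments of positive order.

## 1. Introduction

The roughness of a texture often depends both on position and on direction. Multifractal analysis seeks to recover the dimensions of its singular sets from averaged quantities, following Parisi and Frisch [20]. Abry, Clausel, Jaffard, Roux and Vedel [1] proposed to do this for all anisotropies at once, since the anisotropy of an image is not known beforehand. Their programme raises three questions.

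- How are the global regularity exponents for different anisotropies and different moments related?
- What is the best bound that they impose on the spectra of singularities?
- Is this bound the spectrum of a generic function?

The isotropic answers are due to Jaffard [15] for Baire category, and to Fraysse and Jaffard [12, 13] for prevalence. Histograms replace moments in [2], and Barral and Seuret [3] obtained generic spectra with a decreasing part.

Ben Slimane [5] observed that the isotropic formalism fails for anisotropic self-similar functions. Generic results were later proved for one fixed anisotropy, to which the whole analysis is adapted [4]; see [22] for Carnot groups. Directional scaling functions, upper bounds and examples are studied in [6]. Hyperbolic wavelets measure the critical Besov exponents of all axis-parallel anisotropies [1, 21]. A Legendre formula covering all these anisotropies was also proposed in [1], but it does not bound the spectrum in the form stated there (Remark 3.1).

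We answer the three questions in every dimension. When the relevant directions are the coordinate axes, the formula is as follows. Let $\zeta_i(p)$ be the exponent of the structure function of order $p$ along the $i$-th axis, and put
$$\rho_i(u)=\inf_{p>0}\frac{p+u}{\zeta_i(p)},\qquad N(u)=\sum_i\rho_i(u)-u .$$
For the pointwise exponent of anisotropy $(\alpha_1,\dots,\alpha_d)$, the optimal spectrum is
$$D(H,\alpha)=\max_u\ \inf_{t>0}\ \frac1t\Big(N(u)+\sum_i\big(t-\min(\rho_i(u),\alpha_i/H)\big)_+\Big). \tag{1.1}$$
The maximum is over those $u\ge0$ with $N(u)\ge0$ and $\rho_i(u)\ge\alpha_i/H$ for some $i$.

The general result requires no privileged axes. It also gives the spectrum of almost every function in a Sobolev space with a different smoothness and integrability in each direction. Such a spectrum can have a strictly convex arc, so no Legendre formula can give it. We use only positive moments, and we make no claim about decreasing parts of spectra.

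The smooth directions may vary with the strength of the singularities, so we do not expand in a basis. We approximate by polynomials along chains of boxes determined by the function. Related chains occur in adaptive estimation [18]. Our lower bounds draw on the theory of limsup sets of rectangles [17, 23], and the use of random perturbations follows [13].

Section 2 describes global regularity, Section 3 states the formalism, and Section 4 contains the proofs.

## 2. Anisotropic global regularity and directional scaling

Functions are real and $\mathbb Z^d$-periodic. A function is *uniformly Hölder* if it belongs to $C^\varepsilon$ for some $\varepsilon\in(0,1)$. We write $|A|$ for Lebesgue measure, per period when $A$ is periodic, and $\Delta_b^M$ for the difference of order $M$ and step $b$.

### 2.1. Shapes and anisotropies

**Definition 2.1.** A *shape* is a map $\sigma:\mathbb R^d\setminus\{0\}\to[0,\infty)$ such that
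$$\sigma(t\theta)=\sigma(\theta),\qquad \sigma(\theta+\theta')\le\max(\sigma(\theta),\sigma(\theta')).$$
An *anisotropy* is a positive shape.

The sublevel sets of a shape, with $0$ added, form a flag of subspaces. Hence there is an *adapted basis* $(e_i)$, in which $\sigma(\sum x_ie_i)=\max\{\sigma_i:x_i\ne0\}$. Choose an orthonormal one and set
$$\operatorname{tr}\sigma=\sum_i\sigma_i,\qquad K_n(\sigma)=\Big\{\sum x_ie_i:\ |x_i|\le2^{-n\sigma_i}\Big\},\quad n\ge0 .$$
Other adapted bases give comparable boxes, up to dilations independent of $n$. The central chord of $K_n(\sigma)$ in direction $\theta$ has length $\asymp2^{-n\sigma(\theta)}$.

The isotropic case is $\alpha\equiv1$. The anisotropies of [1] are those of trace $2$ adapted to the canonical basis of $\mathbb R^2$. An operator scaling with matrix $E$, as in [7], corresponds to $\alpha(\theta)=\lim n^{-1}\log_2|2^{nE}\theta|$.

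Any two flags, and hence any two shapes $\sigma,\tau$, have a common adapted basis. Taking coordinatewise maxima and minima in it gives their least upper bound $\sigma\vee\tau$ and greatest lower bound $\sigma\wedge\tau$ among shapes. The following facts are immediate in this basis.

- $K_n(\sigma)\cap K_n(\tau)$ and $K_n(\sigma)+K_n(\tau)$ are comparable to $K_n(\sigma\vee\tau)$ and $K_n(\sigma\wedge\tau)$, respectively.
- The number of translates of $K_n(\tau)$ needed to cover $K_n(\sigma)$ is $\asymp2^{n\Gamma(\sigma,\tau)}$, where
$$\Gamma(\sigma,\tau)=\operatorname{tr}(\sigma\vee\tau)-\operatorname{tr}\sigma=\operatorname{tr}\tau-\operatorname{tr}(\sigma\wedge\tau).$$
In particular, $\Gamma$ satisfies the triangle inequality.
- If $\sigma\le\tau$, then $\max(\tau-\sigma)\le\operatorname{tr}\tau-\operatorname{tr}\sigma$. Thus bounded monotone families of shapes converge uniformly.

Continuity of shapes always refers to uniform convergence. The operations $\operatorname{tr},\vee,\wedge$ are continuous, since they are monotone and shift by a constant when a constant is added to their arguments.

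### 2.2. Characterization of directional scaling functions

For $p>0$ and $\theta\neq0$, define
$$\zeta_f(p,\theta)=\sup\Big\{z:\ \|\Delta^M_{t\theta}f\|_p^p=O(|t|^z)\text{ as }t\to0,\text{ for some }M\Big\}.$$
For $p\ge1$, the critical exponent of $f$ in the Besov scale of anisotropy $\alpha$ is $\min_\theta\alpha(\theta)\zeta_f(p,\theta)/p$, by the characterization through differences. So $\zeta_f$ records these exponents for all anisotropies and orientations.

**Theorem 2.1.** *A map $\zeta:(0,\infty)\times(\mathbb R^d\setminus\{0\})\to(0,\infty)$ equals $\zeta_f$ for some uniformly Hölder $f$ if and only if:*

**(Z1)** *each $\zeta(\cdot,\theta)$ is concave;*

**(Z2)** *each $1/\zeta(p,\cdot)$ is a shape;*

**(Z3)** *$h_\infty(\theta)=\lim_{p\to\infty}\zeta(p,\theta)/p$ is positive, and*
$$\zeta(p,\theta)\le h_\infty(\theta)\big(p+\operatorname{tr}(1/h_\infty)\big).$$

The flag property (Z2) is familiar for second moments of random fields [9]. The theorem shows that the only other link between directions is the Sobolev-type inequality (Z3).

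### 2.3. Profiles

The formalism is best expressed through the distribution of the increments. For $u>0$, let $\rho_f(u,\theta)$ be the infimum of those $r>0$ for which there is $M$ such that, for all large real $n$,
$$\big|\{|\Delta^M_{t\theta}f|>2^{-n}\}\big|\le2^{-nu}\qquad\text{whenever }|t|\le2^{-nr}. \tag{2.1}$$
Write $\rho_f(u)=\rho_f(u,\cdot)$. Informally, details of height $2^{-n}$ that fill a volume $2^{-nu}$ cannot be finer than $K_n(\rho_f(u))$.

**Definition 2.2.** A *profile* is a family of shapes $(\rho(u))_{u>0}$, extended by $\rho(0)=\rho(0+)$, such that:

**(P1)** $\rho(u)$ is nondecreasing and $\rho(u)/u$ is nonincreasing;

**(P2)** for some $u^*\ge0$, $\rho$ is constant on $[u^*,\infty)$ and $\operatorname{tr}\rho(u^*)=u^*$.

By (P1), $\rho$ is continuous, and $N(u)=\operatorname{tr}\rho(u)-u$ is nonnegative on $[0,u^*]$. The profile is *proper* if $u^*>0$ and both $\rho(u)$ and $N(u)$ are positive for $0<u<u^*$.

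**Theorem 2.2.** *The families $\rho_f$, with $f$ uniformly Hölder, are exactly the profiles. Moreover,*
$$\zeta_f(p,\theta)=\inf_{u>0}\frac{p+u}{\rho_f(u,\theta)}. \tag{2.2}$$

### 2.4. Function spaces

Let $\mathcal C$ be a countable set of triples $(s,p,\theta)$ with $s,p\in(0,\infty)$. We assume that $d$ of them have independent directions and satisfy $\sum1/(s_ip_i)<1$. Let $X_{\mathcal C}$ consist of the uniformly Hölder $f$ such that
$$\sup_{0<|t|\le1}|t|^{-s}\big\|\Delta_{t\theta}^{\lfloor s\rfloor+1}f\big\|_p<\infty\qquad\text{for all }(s,p,\theta)\in\mathcal C. \tag{2.3}$$
When $s$ is an integer and $p\ge1$, we allow (2.3) to be replaced by the stronger condition $\partial_\theta^sf\in L^p$. If all $p_i\ge1$, the Hölder assumption follows from Nikol'skii's embedding theorem [19].

Let $\tilde\rho(u)$ be the largest shape with
$$\tilde\rho(u,\theta)\le\frac{p+u}{sp}\qquad\text{for all }(s,p,\theta)\in\mathcal C .$$
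It exists because a bounded supremum of shapes is a shape. Put
$$u^*=\inf\{u>0:\operatorname{tr}\tilde\rho(u)<u\},\qquad\rho_{\mathcal C}(u)=\tilde\rho(\min(u,u^*)).$$

If $\zeta$ satisfies (Z1)–(Z3), let $V_\zeta$ be the space of uniformly Hölder $f$ with $\zeta_f\ge\zeta$. Let $\rho_\zeta(u)$ be the largest shape below $\inf_p(p+u)/\zeta(p,\cdot)$.

**Proposition 2.3.**

1. *$\rho_{\mathcal C}$ is a profile, and $\rho_f\le\rho_{\mathcal C}$ for all $f\in X_{\mathcal C}$. Also $X_{\mathcal C}\subset C^\varepsilon$ whenever $0<\varepsilon<1$ and $\varepsilon\rho_{\mathcal C}(u^*)<1$.*
2. *$V_\zeta$ is a space $X_{\mathcal C}$ with $\rho_{\mathcal C}=\rho_\zeta$. This profile is proper unless equality holds in (Z3) for all $p$ and $\theta$.*

With one such $C^\varepsilon$ norm and its defining quasi-seminorms, $X_{\mathcal C}$ is a complete metrizable vector space.

## 3. Anisotropic multifractal analysis

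### 3.1. Pointwise regularity and dimension

For an anisotropy $\alpha$, put $|y|_\alpha=\max|y_i|^{1/\alpha_i}$ in adapted coordinates. The exponent $h_f(x,\alpha)$ is the supremum of those $s$ for which some polynomial $P$ satisfies $f(y)-P(y)=O(|y-x|_\alpha^s)$ near $x$.

Dimension may be measured with a second anisotropy $\beta$. We define $\dim_\beta$ as Hausdorff dimension, using covers by sets $x+K_m(\beta)$, regarded as balls of radius $2^{-m}$. Thus $\dim_1$ is the usual Hausdorff dimension and $\dim_\beta\mathbb R^d=\operatorname{tr}\beta$. We set $\dim_\beta\emptyset=-\infty$.

For a shape $\sigma$ and $N\ge0$, let
$$\Phi_\beta(\sigma,N)=\inf_{t>0}\frac{N+\Gamma(\sigma,t\beta)}{t}.$$
This is at most $\operatorname{tr}\beta$, with equality exactly when $N\ge\operatorname{tr}\sigma$. If $\beta=1$, $N<\operatorname{tr}\sigma$ and $\sigma_1\le\dots\le\sigma_d$, it is the singular value, or Kaplan–Yorke, dimension
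$$k+\frac{N-\sigma_1-\dots-\sigma_k}{\sigma_{k+1}},$$
where $k$ is the largest integer with $\sigma_1+\dots+\sigma_k\le N$.

### 3.2. The multifractal formalism

Given a profile $\rho$, an anisotropy $\alpha$ and $H>0$, define
$$U(H)=\{u\in[0,u^*]:\ \rho(u,\theta)\ge\alpha(\theta)/H\text{ for some }\theta\},\qquad\sigma(u,H)=\rho(u)\wedge(\alpha/H),$$
$$D_\rho(H,\alpha,\beta)=\max_{u\in U(H)}\Phi_\beta\big(\sigma(u,H),N(u)\big),\qquad\max\emptyset=-\infty .$$
The set $U(H)$ is empty or an interval $[v,u^*]$. The maximum exists because $\Phi_\beta$ is upper semicontinuous.

Let $H_{\min}$ be the least $H$ with $U(H)\neq\emptyset$. Let $H_{\max}$ be the least $H$ such that $N(u)\ge\operatorname{tr}\sigma(u,H)$ for some $u\in U(H)$. Both depend on $\alpha$, and both are finite when $\rho$ is proper.

**Theorem 3.1.** *Let $f$ be uniformly Hölder and let $\rho\ge\rho_f$ be a profile. For all anisotropies $\alpha,\beta$ and all $H>0$,*
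$$\dim_\beta\{x:h_f(x,\alpha)\le H\}\le D_\rho(H,\alpha,\beta).$$

**Definition 3.1.** A function $f$ *satisfies the formalism for $\rho$* if, for all anisotropies $\alpha$ and $\beta$:

- $h_f(x,\alpha)$ lies in $[H_{\min},H_{\max}]$ everywhere, and equals $H_{\max}$ almost everywhere;
- for every $H\in[H_{\min},H_{\max}]$,
$$\dim_\beta\{x:h_f(x,\alpha)=H\}=D_\rho(H,\alpha,\beta).$$

A Borel set is *prevalent* if some compactly supported probability measure gives full mass to all its translates [14].

**Theorem 3.2.** *Suppose that $\rho_{\mathcal C}$ is proper. Then $X_{\mathcal C}$ contains a dense, prevalent $G_\delta$ set of functions $f$ which have $\rho_f=\rho_{\mathcal C}$ and satisfy the formalism for $\rho_{\mathcal C}$. Moreover, every proper profile $\rho$ is the profile of a function satisfying the formalism for $\rho$.*

**Corollary 3.3 (anisotropic Frisch–Parisi theorem).** *Let $\zeta$ satisfy (Z1)–(Z3), with strict inequality in (Z3) for at least one pair $(p,\theta)$. A generic $f\in V_\zeta$, in both senses, has $\zeta_f=\zeta$ and satisfies the formalism for $\rho_\zeta$. In particular,*
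$$D_{\rho_\zeta}(H,\alpha,\beta)=\max_{f\in V_\zeta,\ \zeta_f=\zeta}\ \dim_\beta\{x:h_f(x,\alpha)\le H\},$$
*and one function attains all these maxima.*

### 3.3. Examples and consequences

**One fixed anisotropy.** Suppose $\zeta(p,\theta)=\zeta(p)/\alpha(\theta)$ and $\beta=\alpha$. Put $\mathcal L(a)=\inf_p(\operatorname{tr}\alpha+ap-\zeta(p))$. For $H\ge H_{\min}$ the formula becomes
$$\min\Big(\operatorname{tr}\alpha,\ H\sup_{0<a\le H}\mathcal L(a)/a\Big).$$
For $\alpha=1$ this is the spectrum found in [15].

**Coordinate directions.** Constraints along the axes give (1.1). In the plane, the exponents $\zeta_i(p)$ with $p\geq1$ can be computed from hyperbolic wavelet coefficients by [1, Theorem 2.2]. When they are finite, Theorems 3.1 and 3.2 show that (1.1), with $p$ restricted to $[1,\infty)$, is the best bound these measurements provide.

**Sobolev spaces.** Impose $\partial_i^{s_i}f\in L^{p_i}$ for $1\le i\le d$, with $\sum1/(s_ip_i)<1$. Then $\rho_i(u)=(p_i+u)/(s_ip_i)$ on $[0,u^*]$, and $N$ decreases. The maximum is therefore attained at the left end of $U(H)$, and the generic spectrum is the curve
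$$u\longmapsto\Big(\min_\theta\frac{\alpha(\theta)}{\rho(u,\theta)},\ \Phi_\beta(\rho(u),N(u))\Big),\qquad0\le u\le u^* .$$
For example, almost every function of two variables with $\partial_1^2f\in L^2$ and $\partial_2f\in L^4$ has the ordinary Hölder spectrum
$$\frac{7H-4}{2-H}\quad\text{on }[4/7,3/4],\qquad\qquad4H-2\quad\text{on }[3/4,1].$$
The first arc is strictly convex.

**Directional exponents.** Let $h_f^\theta(x)$ be the Hölder exponent of $t\mapsto f(x+t\theta)$ at $0$; compare [16]. Let $\alpha^L$ equal $1$ on $\mathbb R\theta$ and $L\ge1$ elsewhere. For $f\in C^\varepsilon$,
$$\min(h_f^\theta(x),\varepsilon L)\le h_f(x,\alpha^L)\le h_f^\theta(x).$$
Taking $L>H/\varepsilon$, we obtain the generic directional spectra for all directions at once.

**Remark 3.1.** The bound in Theorem 3.2 of the October 2012 version of [1] fails as stated. Take $f(x)=\chi(x_1)\chi(x_2)|x_2|^{1/2}$ on $\mathbb R^2$, with $\chi$ a smooth cutoff equal to $1$ near $0$. For every $L$, its hyperbolic coefficients satisfy
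$$\sum_k|c_{j_1,j_2,k}|\le C_L2^{-Lj_1-j_2/2}.$$
Summing over finer scales gives the same estimate for the leaders of [1]. In the notation of that paper, $\omega_f(1,(1,1))\ge5/2$, so the Legendre spectrum at $H=1/2$ is at most $0$. Yet $h_f=1/2$ on a segment.

## 4. Proofs

Let $E_m(f,S)$ be the uniform distance on $S$ from $f$ to the polynomials of degree at most $m$. Constants $c,C>0$ may depend on all fixed parameters, but not on $n$.

### 4.1. Two preliminary lemmas

The first is the usual Campanato argument.

**Lemma 4.1.** *If $E_m(f,x+cK_n(\alpha/H))=O(2^{-n\lambda})$ along the integers, with $\lambda>0$, then $h_f(x,\alpha)\ge\lambda H$.*

**Proof.** Let $P_n$ be the approximating polynomials. In adapted coordinates, the coefficient of $(y-x)^k$ in $P_{n+1}-P_n$ is $O(2^{n(k\cdot\alpha/H-\lambda)})$. The coefficients of $P_n$ with $k\cdot\alpha<\lambda H$ therefore converge, and their limits define a polynomial $P$. Summing the estimates gives $|P_n-P|\le Cn2^{-n\lambda}$ on the $n$-th box. ∎

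**Lemma 4.2.** *If $f\in C^\varepsilon$, the $\rho_f(u)$ are shapes bounded by $1/\varepsilon$. They satisfy (P1) and (2.2).*

**Proof.** The bound and monotonicity in $u$ are clear. Using (2.1) at $\lambda n$, with $\lambda>1$, gives $\rho_f(\lambda u)\le\lambda\rho_f(u)$. It also shows that constant factors in (2.1) do not affect the infimum. Hence $\theta$ may be rescaled and $M$ may be increased.

Let $S_a$ denote translation by $a$. Each term in the expansion of $\Delta_{a+b}^{2M}=(\Delta_a+S_a\Delta_b)^{2M}$ contains $\Delta_a^M$ or $\Delta_b^M$. Thus $\rho_f(u)$ is a shape.

If $0<z<\zeta_f(p,\theta)$, Markov's inequality bounds the measure in (2.1) by $C2^{n(p-rz)}$. Hence $\rho_f(u,\theta)\le(p+u)/z$.

Conversely, let $z>0$ be smaller than the right side of (2.2). For $0<a<z/p$, apply (2.1) with $u=z/a-p$ and $r=1/a$. For small $t$ it gives
$$\big|\{|\Delta_{t\theta}^Mf|>|t|^a\}\big|\le|t|^{z-pa}.$$
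Use $a=kz/(pL)$ for $1\le k<L$, with a common $M$, and split the integral at these levels. Since $f$ is bounded, $\|\Delta^M_{t\theta}f\|_p^p\le C|t|^{z-z/L}$. Let $L\to\infty$. ∎

### 4.2. Polynomial approximation along a chain of boxes

We use the directional Whitney inequality ([11, Lemma 2.1]; see also [8, Section 2]). For $q>0$, $M\ge1$ and a parallelepiped $Q$, there is a polynomial $P$ of degree at most $dM$ such that
$$\int_Q|f-P|^q\le C(d,M,q)\,\sup_b\int_{Q\cap(Q-Mb)}|\Delta_b^Mf|^q ,$$
where $b$ ranges over vectors parallel to an edge of $Q$.

The supremum can be replaced by an average, by averaging the standard identity
$$\Delta_b^Mf(x)=\sum_{k=1}^M(-1)^k\binom Mk\big[\Delta^M_{ka}f(x+kb)-\Delta^M_{b+ka}f(x)\big]$$
over vectors $a$ parallel to $b$. If $Q$ has half-edges $b_1,\dots,b_d$, we obtain $P$ with
$$\int_{2Q}|f-P|^q\le C\int_{CQ}\ \sum_i\int_{|t|\le C}|\Delta^M_{tb_i}f(x)|^q\,dt\,dx . \tag{4.1}$$

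**Proposition 4.3.** *Let $f\in C^\varepsilon$, $0<\eta<1$ and $v>0$. Let $(\tau(u))_{u\ge v}$ be a continuous nondecreasing family of shapes with $\tau(u)>\rho_f(u)$ and $\min\tau(u)\to\infty$. There are $m$, $C$ and a finite set $\Lambda\subset[v,\infty)$ such that, for all large $n$, some periodic set $B_n=\bigcup_{u\in\Lambda}B_n(u)$ has the following properties.*

1. *$B_n(u)$ consists of at most $C2^{n(\operatorname{tr}\tau(u)-u+\eta)}$ translates of $K_n(\tau(u))$ per period.*
2. *For every $x\notin B_n$,*
$$E_m\big(f,(x+\tfrac12K_n(\tau(v)))\setminus B_n\big)\le C2^{-n(1-\eta)}.$$

**Proof.** Choose $\Lambda=\{v=v_0<\dots<v_L\}$ so that successive traces of $\tau(v_k)$ differ by at most $\eta^2$, and $\tau(v_L)\ge1/\varepsilon$. Put $K^k=K_n(\tau(v_k))$. Since $\tau(v_k)>\rho_f(v_k)$, one value of $M$ works in (2.1) for all $k$ and all edge directions of $K^k$. Set $m=dM$.

Tile $\mathbb R^d$ by translates $Q$ of $K^k$, and apply (4.1) with $q=\eta$. Split the integrand according to whether the difference exceeds $2^{-n}$. The function integrated over $CQ$ is then at most $C2^{-n\eta}+g$, where $g\geq0$ is periodic and has integral at most $C2^{-nv_k}$ per period.

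Call $Q$ bad if $\int_{CQ}g>2^{-n\eta}|Q|$. The dilated tiles have bounded overlap, so at most $C2^{n(\eta-v_k)}/|K^k|$ bad tiles meet $[0,1]^d$. Let $B_n(v_k)$ be the periodization of their union. This proves 1.

For each $y\notin B_n$ and each $k$, there is now a polynomial $P_y^k$ with
$$\int_{y+K^k}|f-P_y^k|^\eta\le C2^{-n\eta}|K^k|. \tag{4.2}$$
By finite dimensionality and affine invariance, polynomials of degree at most $m$ satisfy
$$\sup_Q|P|^\eta\le C|Q|^{-1}\int_Q|P|^\eta \tag{4.3}$$
on every parallelepiped $Q$.

Apply (4.3) to $P_y^k-P_y^{k+1}$ on $y+cK^{k+1}$, which lies in both boxes. Since $|K^k|/|K^{k+1}|\le2^{n\eta^2}$, (4.2) gives
$$|P_y^k(y)-P_y^{k+1}(y)|\le C2^{-n(1-\eta)}.$$
On $y+K^L$ we have $|f-f(y)|\le C2^{-n}$, so (4.2) and (4.3) also give $|P_y^L(y)-f(y)|\le C2^{-n}$. Consequently $|f(y)-P_y^0(y)|\le C2^{-n(1-\eta)}$.

Finally, suppose $x\notin B_n$ and $y\in x+\frac12K^0$. The box $y+\frac12K^0$ lies in both $x+K^0$ and $y+K^0$. Hence $|P_x^0(y)-P_y^0(y)|\le C2^{-n}$, and the polynomial $P_x^0$ proves 2. ∎

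**Corollary 4.4.** *Let $f$ be uniformly Hölder. If $\tau>\rho_f(u)$ and $\operatorname{tr}\tau<u$, then for each $\eta>0$ there is $m$ such that*
$$\sup_xE_m\big(f,x+\tfrac12K_n(\tau)\big)=O(2^{-n(1-\eta)}). \tag{4.4}$$
*Furthermore, $\rho_f$ is a profile, and $f\in C^\varepsilon$ whenever $0<\varepsilon<1$ and $\varepsilon\rho_f(u^*)<1$.*

**Proof.** Apply Proposition 4.3 to the family $(w/u)\tau$, $w\ge u$, which is allowed by (P1). For small $\eta$ all the exponents in part 1 are negative. Thus $B_n$ is eventually empty, which proves (4.4).

Put $u^*=\operatorname{tr}\rho_f(\infty)$. For $u>u^*$ and small $\delta>0$, use $\tau=\rho_f(u)+\delta$. By (4.4),
$$\|\Delta_{t\theta}^{m+1}f\|_\infty\le C2^{-n(1-\eta)}\qquad\text{for }|t|\le c2^{-n\tau(\theta)}.$$
Hence $\rho_f(\infty)\le\tau/(1-\eta)$. Letting $\eta,\delta\to0$ gives $\rho_f(u)=\rho_f(\infty)$, and (P2) follows.

For a constant $\tau>\max\rho_f(\infty)$, (4.4) gives $\|\Delta_b^{m+1}f\|_\infty\le C|b|^{(1-\eta)/\tau}$. Marchaud's inequality [10] gives the last assertion. ∎

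### 4.3. Proof of Theorem 3.1

Fix $\alpha$ and write $h=h_f(\cdot,\alpha)$.

**Lemma 4.5.** *Let $\rho_f\le\rho$, $0<H_0<H$ and $\delta>0$. There is a finite set $\Lambda\subset U(H)$ such that*
$$\{h\le H_0\}\subset\bigcup_{u\in\Lambda}\limsup_{n\to\infty}A_n(u),$$
*where $A_n(u)$ consists of at most $2^{n(N(u)+\delta)}$ translates of $K_n(\sigma(u,H))$ per period.*

**Proof.** If $U(H)$ is empty, then $\alpha/H>\rho_f(u)$ for all $u$. Corollary 4.4 and Lemma 4.1 give $h\ge H$ everywhere. If $0\in U(H)$, we can take $A_n(0)=\mathbb R^d$, since $N(0)\ge\operatorname{tr}\sigma(0,H)$.

Otherwise $v=\min U(H)>0$, and $\rho(v)\le\alpha/H$ by continuity. Fix $H_1\in(H_0,H)$. Choose $\eta>0$ so small that
$$\rho(v)+\eta\le\alpha/H_1,\qquad H_1(1-\eta)>H_0,\qquad(d+1)\eta<\delta .$$
Apply Proposition 4.3 with $\tau(u)=\rho(u)+\eta+(u-u^*)_+/d$.

If $x+K_n(\alpha/H)$ misses $B_n$ for all large $n$, then $E_m(f,x+cK_n(\alpha/H_1))=O(2^{-n(1-\eta)})$. Lemma 4.1 gives $h(x)>H_0$. Therefore
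$$\{h\le H_0\}\subset\limsup_n\big(B_n+K_n(\alpha/H)\big).$$
For $u\ge v$, put $\bar u=\min(u,u^*)\in U(H)$. Then $\tau(u)\ge\rho(\bar u)$ and
$$\operatorname{tr}\tau(u)-u+\eta=N(\bar u)+(d+1)\eta .$$
Thus $B_n(u)+K_n(\alpha/H)$ is covered by $C2^{n(N(\bar u)+(d+1)\eta)}$ translates of $K_n(\sigma(\bar u,H))$. ∎

For each $t>0$, the set $A_n(u)$ is covered by $C2^{n(N(u)+\delta+\Gamma(\sigma(u,H),t\beta))}$ translates of $K_{nt}(\beta)$ per period. Summing over $n$ gives
$$\dim_\beta\{h\le H_0\}\le\max_{u\in U(H)}\Phi_\beta(\sigma(u,H),N(u)+\delta).$$
Let $H\downarrow H_0$ and $\delta\downarrow0$. Every limit of maximizers belongs to $U(H_0)$, so upper semicontinuity proves Theorem 3.1. ∎

### 4.4. A random series

Fix a profile $\rho$ with $u^*>0$. Let $\mathcal U$ be a countable dense subset of $(0,u^*]$ containing $u^*$. Choose a sequence $(u_n)$ in $\mathcal U$ taking each value infinitely often, and put $J_n=\lceil n^32^{nN(u_n)}\rceil$. Only large integers $n$ are used below.

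**Lemma 4.6.** *There is a periodic set $Z_n$, with $J_n$ points per period, such that every parallelepiped $Q$ of diameter at most $1$ satisfies*
$$\tfrac12J_n|Q|-n^2\le\#(Z_n\cap Q)\le2J_n|Q|+n^2. \tag{4.5}$$

**Proof.** Periodize $J_n$ independent uniform points. Consider the intersections of $[-2,2]^d$ with $2d$ half-spaces whose coefficients are bounded and lie on a grid of mesh $J_n^{-2}$. There are $2^{O(n)}$ such polytopes $P$.

By Bernstein's inequality, the count in $P$ differs from $J_n|P|$ by more than $(J_n|P|+n^2)/2$ with probability at most $2e^{-cn^2}$. So some outcome has no such deviation. After an integer translation, each $Q$ lies between two of these polytopes whose volumes differ by $O(J_n^{-2})$. ∎

Let $T_n$ be a linear map sending $[-1,1]^d$ onto $(10d)^{-1}K_n(\rho(u_n))$. Choose a smooth $\phi$ supported in $(-1,1)^d$ and equal to $1$ on $[-\frac12,\frac12]^d$. Put $a_n=2^{-n-\sqrt n}$ and
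$$G_n(x)=a_n\sum_{z\in Z_n}\ \sum_{k\in\mathbb Z^d,\ |k|_\infty\le n}\xi_{n,z,k}\,\phi\big(nT_n^{-1}(x-z)-k\big),\qquad G=\sum_nG_n .$$
The $\xi_{n,z,k}$ are uniform on $[-1,1]$, periodic in $z$, and otherwise independent.

The cells $z+T_n[-2,2]^d$ have diameter less than $1/2$. By (4.5), they overlap at most $Cn^3$ times. Thus, for all values of the coefficients and fixed $M,\theta$,
$$|\operatorname{supp}G_n|\le n^C2^{-nu_n},\qquad\|\partial_\theta^MG_n\|_\infty\le n^Ca_n2^{nM\rho(u_n,\theta)}. \tag{4.6}$$
The overlap bound also gives
$$\big|Z_n+T_n[-\tfrac12,\tfrac12]^d\big|\ge c2^{-nu_n}. \tag{4.7}$$

**Lemma 4.7.** *$G$ is uniformly Hölder and $\rho_G\le\rho$. If $\rho=\rho_{\mathcal C}$, the series converges in $X_{\mathcal C}$, uniformly in the coefficients.*

**Proof.** By (4.6), the series converges in $C^\varepsilon$ if $\varepsilon<1$ and $\varepsilon\rho(u^*)<1$.

Fix $v,\theta$ and $r>\rho(v,\theta)$. Choose $\lambda>1$ with $\lambda\rho(v,\theta)<r$, and let $|t|\le2^{-mr}$. We split the series into three parts.

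- The terms with $n\ge\lambda m$ have total supremum $O(2^{-\lambda m})$.
- Those with $n<\lambda m$ and $nu_n\ge\lambda mv$ have supports of total measure at most $m^C2^{-\lambda mv}$.
- For the others, (P1) gives $n\rho(u_n,\theta)\le\lambda m\rho(v,\theta)$. Their differences of order $M$ sum to at most $m^C2^{-Mm(r-\lambda\rho(v,\theta))}$.

Taking $M$ large proves $\rho_G(v,\theta)\le r$.

Now let $\rho=\rho_{\mathcal C}$ and $(s,p,\theta)\in\mathcal C$. By (4.6), the corresponding quasi-seminorm of $G_n$ is at most
$$n^Ca_n2^{-nu_n/p}\,2^{ns\rho(u_n,\theta)}\le n^C2^{-\sqrt n}.$$
Every positive power of this sequence is summable. ∎

Put $M_n=\lfloor\sqrt n\rfloor$. We say that $F$ has property $(R_n)$ if, for all
$$x\in Z_n+T_n[-\tfrac12,\tfrac12]^d\qquad\text{and}\qquad b=2T_nw/n\ \text{ with }|w|_\infty=1,$$
one has
$$\max_{0\le l\le n/8}|\Delta_b^{M_n}F(x+lb)|>2^{-n-3\sqrt n}.$$
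By compactness, this condition is open for uniform convergence. It implies that, for each $M\le M_n$,
$$\max_{0\le l\le n/4-M}|\Delta_b^MF(x+lb)|>2^{-n-4\sqrt n}. \tag{4.8}$$
Call $F$ *saturating* if, for every $u\in\mathcal U$, it has $(R_n)$ for infinitely many $n$ with $u_n=u$. This condition does not involve $\alpha$, $\beta$ or $H$, so it will treat them all at once.

**Lemma 4.8.** *For every uniformly Hölder $f$, almost surely $F=f+G$ has $(R_n)$ for all large $n$.*

**Proof.** Fix $x=z+T_ny$ and $w$ as above. For $0\le l\le n/4$, let $k_l$ be an integer point nearest to $ny+2lw$. Condition on all coefficients except the $\xi_{n,z,k_l}$. By the choice of $\phi$,
$$F(x+lb)=a_n\xi_{n,z,k_l}+\text{a fixed number}.$$
Each successive difference $\Delta_b^{M_n}F(x+lb)$ contains a new variable with coefficient $a_n$. The probability that all those with $l\le n/8$ have modulus at most $2^{-n-2\sqrt n}$ is therefore at most $2^{-n^{3/2}/8}$.

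The function $F$ has a deterministic $C^\varepsilon$ bound for some $\varepsilon$. It thus suffices to exclude this event for the $J_n$ centres and for $(y,w)$ in a net of mesh $2^{-2n/\varepsilon}$. These are $2^{O(n)}$ events, and the Borel–Cantelli lemma applies. ∎

**Lemma 4.9.** *If $F$ is uniformly Hölder and saturating, then $\rho_F\ge\rho$.*

**Proof.** Fix $u\in\mathcal U$, $\theta$ and $M$. Take $n$ large with $u_n=u$ and $(R_n)$, and choose $b$ parallel to $\theta$. Then $|b|\le C2^{-n\rho(u,\theta)}$. By (4.7) and (4.8),
$$\big|\{|\Delta_b^MF|>2^{-n-4\sqrt n}\}\big|\ge c2^{-nu}/n .$$
If $0<r<\rho(u,\theta)$, this contradicts (2.1) at the scale $\lambda n$, for $1<\lambda<\rho(u,\theta)/r$. Hence $\rho_F\ge\rho$ on $\mathcal U$, and everywhere by continuity and monotonicity. ∎

### 4.5. Proofs of the results of Section 2

**Proof of Theorem 2.2.** Lemma 4.2 and Corollary 4.4 give necessity and (2.2). Lemmas 4.7–4.9 give $\rho_G=\rho$ almost surely. The zero profile is realized by $f=0$. ∎

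For Theorem 2.1 we must show that passing to the largest shape in the definition of $\rho_\zeta$ loses no information.

**Lemma 4.10.** *Assume (Z1) and (Z2). Let $\ell$ be the tangent to $\zeta(\cdot,\theta_0)$ at a point $p_0$ of differentiability. Then $\theta_0$ is outside the space*
$$W=\operatorname{span}\{\theta:\ \zeta(p,\theta)>\ell(p)\text{ for some }p\}.$$

**Proof.** Put $z_\theta=\zeta(\cdot,\theta)-\ell$ and $z_0=+\infty$. By (Z2), each $W_p=\{\theta:z_\theta(p)>0\}$ is a subspace. Also, at every point, the minimum of $z_\theta,z_{\theta'},z_{\theta+\theta'}$ is attained at least twice.

Say that $\theta$ *rises at $p$* if $z_\theta(p)>0$ or the right derivative of $z_\theta$ at $p$ is positive. By concavity it then rises at every smaller point.

If $\theta$ rises at $p$ and $\theta'\in W_p$, then $\theta+\theta'$ rises at $p$. Indeed, either $\theta\in W_p$, or $z_{\theta+\theta'}=z_\theta$ near $p$. Adding terms in decreasing order of $p$, we find that every vector of $\sum_{p>p_0}W_p$ rises at $p_0$. The symmetric statement, with negative left derivatives, holds for $\sum_{p<p_0}W_p$.

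Suppose $\theta_0\in W$. By continuity, a vector of $W_{p_0}$ belongs to $W_p$ for nearby $p$. We can therefore write $\theta_0=\theta_++\theta_-$, with the terms in these two sums. Near $p_0$, for some $c>0$:

- $z_{\theta_+}$ is positive or has slopes at least $c$;
- $z_{\theta_-}$ is positive or has slopes at most $-c$;
- $z_{\theta_0}$ is nonpositive and has slopes in $(-c/2,c/2)$.

Two of these functions can share a nonpositive value at only finitely many points of this neighbourhood. But their minimum is nonpositive and is attained twice everywhere, a contradiction. ∎

**Proof of Theorem 2.1.** Formula (2.2) gives (Z1) and (Z2). With (P2), it gives $h_\infty=1/\rho_f(u^*)$, and taking $u=u^*$ gives (Z3).

Conversely, assume (Z1)–(Z3) and put $u^*=\operatorname{tr}(1/h_\infty)$. For $u\ge u^*$, (Z3) shows that $\inf_p(p+u)/\zeta(p,\cdot)=1/h_\infty$, which is a shape. Thus $\rho_\zeta$ satisfies (P2). It satisfies (P1) because $p+u\le p+\lambda u\le\lambda(p+u)$ for $\lambda\ge1$. By Theorem 2.2, it remains to prove
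$$\inf_{u>0}\frac{p+u}{\rho_\zeta(u,\theta)}=\zeta(p,\theta). \tag{4.9}$$

The inequality $\ge$ holds by definition. For the reverse inequality, use Lemma 4.10 and write $\ell(p)=(p+u)/a$, where $a>0$ and $u\ge0$. The shape equal to $0$ on $W$ and to $a$ elsewhere lies below every $(p+u)/\zeta(p,\cdot)$. Hence $\rho_\zeta(u',\theta_0)\ge a$ for all $u'>u$. This proves (4.9) at $(p_0,\theta_0)$. Points of differentiability are dense and both sides are concave in $p$, so (4.9) holds everywhere. ∎

**Proof of Proposition 2.3.** As above, $\tilde\rho$ satisfies (P1). We claim that
$$\operatorname{tr}\tilde\rho(u)=\inf\sum_{i=1}^d\frac{p_i+u}{s_ip_i}, \tag{4.10}$$
the infimum being over $d$ triples of $\mathcal C$ with independent directions.

The inequality $\le$ holds because $\operatorname{tr}\sigma\le\sum\sigma(\theta_i)$ for every basis. For the converse, choose triples successively. At step $i$, let $m_i$ be the infimum of $(p+u)/(sp)$ over triples whose direction is outside the span already chosen, and choose one within $\delta$ of it. The shape with this adapted basis and values $m_i$ satisfies all the constraints. Letting $\delta\to0$ proves (4.10).

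It follows that $u^*<\infty$, and $\rho_{\mathcal C}$ is a profile by continuity. For $f\in X_{\mathcal C}$, (2.2) gives $\rho_f\le\tilde\rho$. If $u>u^*$, then $\operatorname{tr}\rho_f(u)<u$, so $\rho_f(\infty)=\rho_f(u)\le\tilde\rho(u)$. Letting $u\downarrow u^*$ gives $\rho_f\le\rho_{\mathcal C}$. Corollary 4.4 completes part 1.

For part 2, take the triples with $s,p$ rational, $\theta$ in a chosen basis adapted to $1/\zeta(p,\cdot)$, and $sp<\zeta(p,\theta)$. They define $V_\zeta$ and $\rho_\zeta$, by (Z2) and continuity in $p$. Here Marchaud's inequality, valid for all $p>0$ [10], reduces the order of the differences to $\lfloor s\rfloor+1$.

Since $\zeta$ is finite, (4.9) and (P1) give $\rho_\zeta(u)>0$ for $u>0$. By (4.10), $N$ is concave, so it is either positive on $(0,u^*)$ or identically zero there. In the latter case, (P1) forces $\rho_\zeta(u)=(u/u^*)\rho_\zeta(u^*)$ for $u\le u^*$. Then (4.9) gives $\zeta=h_\infty(p+u^*)$. ∎

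### 4.6. Proof of Theorem 3.2

Let $\rho$ be proper. When $\rho=\rho_{\mathcal C}$, the saturating functions form a $G_\delta$ subset of $X_{\mathcal C}$. By Lemma 4.7 the law of $G$ has compact support, so this set is prevalent by Lemma 4.8. It is dense because that lemma also applies to the tails of the series, which tend to $0$.

By Proposition 2.3 and Lemma 4.9, its elements have profile $\rho$. For an arbitrary proper profile, $G$ itself is almost surely saturating with profile $\rho$.

It remains to show that **every uniformly Hölder saturating $F$ with $\rho_F\le\rho$ satisfies the formalism**. Fix $\alpha$ and write $h=h_F(\cdot,\alpha)$. Theorem 3.1 gives $h\ge H_{\min}$.

#### 4.6.1. Locating singularities

Let $u\in\mathcal U\cap U(H)$. There are $c,C>0$ such that, if $u_n=u$ and $(R_n)$ holds, then
$$E_{M_n-1}\big(F,x+CK_n(\alpha/H)\big)\ge2^{-n-4\sqrt n}\qquad\text{for all }x\in Z_n+cK_n(\sigma(u,H)). \tag{4.11}$$

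Indeed, for small $c$ such a point lies in $x'+K_n(\alpha/H)$ for some $x'\in Z_n+T_n[-\frac12,\frac12]^d$. Choose $\theta$ with $\rho(u,\theta)\ge\alpha(\theta)/H$, and take $b$ parallel to $\theta$ in $(R_n)$. All the points $x'+lb$ involved lie in $x+CK_n(\alpha/H)$. This proves (4.11).

If the inequality in (4.11) holds at $x$ for infinitely many $n$, then $h(x)\le H$ by the definition of the exponent. This remains true if $C$ varies with $n$, provided $C\le n$.

#### 4.6.2. The largest exponent

A common adapted basis of $\rho(u)$ and $\alpha$ shows that
$$\operatorname{tr}\sigma(u,H)<\operatorname{tr}\sigma(u,H')\qquad\text{if }H'<H\text{ and }u\in U(H'). \tag{4.12}$$

Let $H>H_{\max}$. By (4.12) and continuity, some $u\in\mathcal U\cap U(H)$ has $N(u)>\operatorname{tr}\sigma(u,H)$. By (4.5), the set of points in (4.11) is all of $\mathbb R^d$ for large $n$ with $u_n=u$. Thus $h\le H_{\max}$ everywhere.

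If $H<H_{\max}$, then $N(u)-\operatorname{tr}\sigma(u,H)$ is uniformly negative on $U(H)$. Lemma 4.5 and the Borel–Cantelli lemma show that $\{h<H_{\max}\}$ is Lebesgue null. Hence $\{h=H_{\max}\}$ has full measure, and its dimension is $\operatorname{tr}\beta=D_\rho(H_{\max},\alpha,\beta)$.

#### 4.6.3. One measure for all anisotropies

**Lemma 4.11.** *Let $u\in U(H)\cap(0,u^*)$, $\sigma=\sigma(u,H)$ and $N=N(u)$. There is a probability measure $\mu$ supported in $\{h\le H\}\cap[0,1]^d$ such that, for every anisotropy $\beta$,*
$$\sup_x\mu(x+K_m(\beta))\le2^{-m(\Phi_\beta(\sigma,N)-o(1))}\qquad(m\to\infty). \tag{4.13}$$

**Proof.** Fix $\gamma>0$ with $\gamma d<N$ and $\gamma<\min\sigma$. Choose $v_k\in\mathcal U$ decreasing to $u$, and let $c_k,C_k$ be the constants of (4.11) for $v_k$. We choose $n_k$ inductively, increasing sufficiently fast, with $u_{n_k}=v_k$, $(R_{n_k})$ and $C_k\le n_k$. Put
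$$L_k=\tfrac12c_kK_{n_k}(\sigma(v_k,H)),\qquad\ell_k=\lfloor\gamma n_k\rfloor .$$
We may arrange that $J_{n_k}=2^{n_k(N+o(1))}$ and that $L_k$ is comparable to $K_{n_k}(\sigma)$ up to dilations by $2^{o(n_k)}$.

By (4.5) and the choice of $\gamma$, each dyadic cube $I$ of side $2^{-\ell_k}$ contains at least $cJ_{n_k}|I|$ boxes $z+L_k$ with $z\in Z_{n_k}$. Start with Lebesgue measure $\mu_0$ on $[0,1]^d$. To obtain $\mu_k$, divide each mass $\mu_{k-1}(I)$ equally among these boxes and spread it uniformly on each. The density of $\mu_{k-1}$ is bounded, so for $n_k$ large,
$$\frac{d\mu_k}{dx}\le\frac{n_k}{J_{n_k}|L_k|}\sum_{z\in Z_{n_k}}\mathbf 1_{z+L_k}. \tag{4.14}$$

All later steps move mass only within dyadic cubes of side $2^{-\ell_{k+1}}$. The measures therefore converge weakly to a measure $\mu$. Choosing $n_{k+1}$ large ensures that $\operatorname{supp}\mu\subset Z_{n_k}+2L_k$. By (4.11), $h\le H$ on this support.

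Given a large $m$, choose $k$ with $\ell_k<m\max\beta\le\ell_{k+1}$, and write $n=n_k$. Then $n=O(m)$. Put $R=CK_m(\beta)$, with $C$ large enough that $\mu(x+K_m(\beta))\le\mu_k(x+R)$.

Work in a common adapted basis of $\sigma$ and $\beta$. By (4.5), the number of boxes $z+L_k$ meeting $x+R$ is at most
$$2^{o(n)}\big(J_n2^{-\operatorname{tr}(n\sigma\wedge m\beta)}+1\big).$$
Each meets $x+R$ in a proportion at most $2^{o(n)-\Gamma(n\sigma,m\beta)}$ of its volume. Hence (4.14) gives
$$\mu(x+K_m(\beta))\le2^{o(m)}\Big(2^{-m\operatorname{tr}\beta}+2^{-nN-\Gamma(n\sigma,m\beta)}\Big).$$
Both terms in parentheses are at most $2^{-m\Phi_\beta(\sigma,N)}$, the second by taking $t=m/n$ in the definition of $\Phi_\beta$. ∎

#### 4.6.4. Exact level sets

Fix $\beta$ and $H\in[H_{\min},H_{\max})$, and put $D=D_\rho(H,\alpha,\beta)$. Then $0\notin U(H)$. For $u\in U(H)$, properness shows that $\Phi_\beta(\sigma(u,H),N(u))$ vanishes exactly when $u=u^*$.

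If $D=0$, then $U(H)=\{u^*\}$, so $H=H_{\min}$ by continuity. By (4.5), we can choose an infinite nested sequence of the closed boxes in (4.11). A point of their intersection has exponent $H$. The level set is thus nonempty, and it has dimension $0$ by Theorem 3.1.

Suppose $D>0$. The spectrum can have flat parts, so comparing dimensions does not suffice to discard $\{h<H\}$. Among the $u\in U(H)$ attaining $D$, choose one that maximizes
$$\kappa(u)=N(u)/\operatorname{tr}\sigma(u,H).$$
This is possible by compactness. Write $\sigma,N,\kappa$ for the corresponding quantities, so that $0<\kappa<1$. Let $\mu$ be the measure of Lemma 4.11.

Let $H'<H$ and $u'\in U(H')$, and put $\sigma'=\sigma(u',H')$ and $N'=N(u')$. The shape $\sigma'$ is an anisotropy. We claim that
$$\Phi_{\sigma'}(\sigma,N)>N'. \tag{4.15}$$

Suppose not. The quotient defining $\Phi_{\sigma'}$ tends to $\infty$ as $t\to0$, and to $\operatorname{tr}\sigma'>N'$ as $t\to\infty$. So for some $t>0$,
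$$N+\Gamma(\sigma,t\sigma')\le tN'. \tag{4.16}$$
The triangle inequality for $\Gamma$, together with $\sigma(u',H)\le\sigma'$, gives
$$D=\Phi_\beta(\sigma,N)\le\Phi_\beta(t\sigma',tN')=\Phi_\beta(\sigma',N')\le\Phi_\beta(\sigma(u',H),N').$$
Hence $u'$ also attains $D$. On the other hand, (4.16) and (4.12) give
$$tN'\ge\kappa\big(\operatorname{tr}\sigma+\Gamma(\sigma,t\sigma')\big)\ge\kappa t\operatorname{tr}\sigma'>\kappa t\operatorname{tr}\sigma(u',H).$$
Thus $\kappa(u')>\kappa$, a contradiction. This proves (4.15).

The map $\sigma'\mapsto\Phi_{\sigma'}(\sigma,N)$ is nondecreasing and homogeneous of degree one, hence continuous on anisotropies. By compactness, the two sides of (4.15) differ by at least some $3\delta>0$ on $U(H')$.

Apply Lemma 4.5 with this $\delta$ and any $H_0<H'$. By (4.13), used with the anisotropy $\sigma'$, each $A_n(u')$ has $\mu$-measure at most $2^{-n\delta}$ for large $n$. The Borel–Cantelli lemma gives $\mu\{h\le H_0\}=0$. Since $H_0<H'<H$ are arbitrary, $\mu$ is carried by $\{h=H\}$.

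Finally, (4.13) for $\beta$ and the mass distribution principle give $\dim_\beta\{h=H\}\ge D$. Theorem 3.1 gives the reverse inequality. This proves Theorem 3.2. ∎

Corollary 3.3 follows from Theorems 3.1 and 3.2, Proposition 2.3, and the identities (2.2) and (4.9).
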